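# A Short Proof That Quantifier Alternation in Two-Variable Logic with Successor Is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kufleitner and Lauser characterized each level $m \geq 2$ of the alternation hierarchy of $\mathrm{FO}^2[<,\mathrm{suc}]$ by one identity of omega-terms, and also by the nesting of negations in unary temporal logic. We give a short elementary proof of their theorem. Both directions rest on the fact that a formula $\mathsf{F}\psi$ or $\mathsf{P}\psi$ changes its truth value at most once along a word. The base case, Knast's theorem on dot-depth one, is proved rather than quoted.

**Keywords:** regular languages; finite semigroups; two-variable logic; temporal logic; quantifier alternation

## 1 Introduction

Every first-order sentence over finite words defines a regular language [1]. By the theorems of Schützenberger [11] and of McNaughton and Papert [9], the syntactic semigroup of a regular language tells whether such a sentence exists. Similar criteria are known for several fragments. Knast [4] found one for dot-depth one, and Thérien and Wilke [13] found criteria for the two-variable fragment $\mathrm{FO}^2$.

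Weis and Immerman [14] showed that quantifier alternation yields an infinite hierarchy inside $\mathrm{FO}^2$. Without the successor predicate, its levels were described algebraically by Straubing [12]. They were proved decidable by Kufleitner and Weil [8] and by Krebs and Straubing [5].

Kufleitner and Lauser [7] settled the case with successor by giving an identity for every level $m \geq 2$. Their proof starts from Knast's theorem. It passes through a recursively defined congruence, five relativization operators, a comparison of overlapping factors, and a factorization lemma. Place [10] later obtained decidability for a whole family of signatures. He introduced the mixed polynomial closure, characterized it algebraically, and showed that it leads from each level to the next. That route also imports the first level.

In this paper we prove the full theorem of [7] directly in temporal logic. There are three simplifications.

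*(i)* From algebra to logic, we cut a word wherever one of finitely many monotone formulae changes its value. The resulting cells come in the same order in all words. The induction step therefore needs just one relativization and no comparison of factors.

*(ii)* From logic to algebra, we record in the letters only the endpoints and the innermost $\mathsf{F}$- and $\mathsf{P}$-subformulae. This information is constant on the middle part of the identity, so that part keeps its shape.

*(iii)* In Knast's theorem, least and greatest embeddings replace the case analysis of overlaps by two chains of inequalities.

Several ingredients are borrowed, although all are proved here. Lemmas 1 to 3 adapt the algebraic part of [7], namely its Lemmas 1 to 4 and its rewriting argument. Ordering factors by monotone information is an idea that Krebs and Straubing [5] used without successor, and relativization occurs in both [7] and [10]. Lemma 4 follows the plan of [6], which extends Klíma's proof of Simon's theorem [3]. Removing an innermost layer of a formula by enlarging the alphabet comes from [12] and [7]. The translation between the two logics is that of Etessami, Vardi, and Wilke [2].

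## 2 Preliminaries

Let $A$ be a finite alphabet. Languages are subsets of $A^+$. The positions of a word $u$ are $1,\ldots,|u|$, and $u[i;j]$ is the factor from position $i$ to position $j$.

**Logic.** The formulae of $\mathrm{FO}^2[<,\mathrm{suc}]$ use only the variables $x$ and $y$. Their atoms are $\top$, $\bot$, letter tests, equality, order, and successor. A formula is in $\mathrm{FO}^2_m[<,\mathrm{suc}]$ if, once negations have been pushed to the atoms, no path of its parse tree has more than $m$ blocks of quantifiers.

Temporal formulae are built from $\top$, $\bot$, and letters by $\wedge$, $\vee$, $\neg$, and the modalities $\mathsf{X},\mathsf{F},\mathsf{Y},\mathsf{P}$. A letter holds at the positions which it labels. The formula $\mathsf{X}\psi$ holds at $i$ if position $i+1$ exists and satisfies $\psi$, and $\mathsf{F}\psi$ holds at $i$ if some position $j \geq i$ satisfies $\psi$. The modalities $\mathsf{Y}$ and $\mathsf{P}$ are their mirror images.

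A word satisfies $\mathsf{X}\psi$ if its first position satisfies $\psi$, and $\mathsf{Y}\psi$ if its last position does. It satisfies $\mathsf{F}\psi$ and $\mathsf{P}\psi$ if some position does. A letter outside all modalities is false on words.

The *negation depth* of a formula is its maximal number of nested negations. Formulae of negation depth $0$ are *positive*. The fragment $\mathrm{TL}_m[\mathsf{X},\mathsf{F},\mathsf{Y},\mathsf{P}]$ is the Boolean closure of the formulae of negation depth less than $m$.

**Embeddings.** Let $Z$ be a set of positions of $u$. An *embedding* of $Z$ into a word $v$ is a strictly increasing, label-preserving map $\sigma$ from $Z$ to the positions of $v$ such that $\sigma(i+1)=\sigma(i)+1$ whenever $i,i+1\in Z$. Embeddings are closed under restriction, composition, and pointwise minimum and maximum.

We say that $Z$ *witnesses* $\psi$ at $i\in Z$ if $\psi$ holds at $\sigma(i)$ for every embedding $\sigma$ of $Z$ into any word. If a positive formula with $k$ modalities holds at $i$, then some set of at most $k+1$ positions witnesses it there. Indeed, take $i$ together with the position chosen for each modality in a successful evaluation.

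**Algebra.** Let $S$ be a finite semigroup, let $S^1$ be $S$ with an identity adjoined, and choose $\omega\geq1$ such that all $\omega$-th powers are idempotent. We write $p\mathrel{\mathcal R}q$ if $pS^1=qS^1$, and $p\mathrel{\mathcal L}q$ if $S^1p=S^1q$. Note that $p\mathrel{\mathcal R}pxy$ implies $p\mathrel{\mathcal R}px$.

Every product of $|S|$ elements equals $\alpha e\beta$ for some $\alpha,\beta\in S$ and some idempotent $e$. To see this, consider the products of its nonempty prefixes. If they are distinct, then one of them is idempotent. Otherwise one of them satisfies $p=px=px^\omega$ for some $x\in S$.

The syntactic semigroup $\mathrm{Synt}(L)$ is the quotient of $A^+$ which identifies $u$ and $v$ if $puq\in L\Leftrightarrow pvq\in L$ for all $p,q\in A^*$. Following [7], put

$$U_1=(e^\omega sf^\omega x_1e^\omega)^\omega\, s\,(f^\omega y_1e^\omega tf^\omega)^\omega,\qquad V_1=(e^\omega sf^\omega x_1e^\omega)^\omega\, t\,(f^\omega y_1e^\omega tf^\omega)^\omega,$$

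and, for $m\geq2$,

$$U_m=(p_mU_{m-1}q_mx_m)^\omega\, p_mU_{m-1}q_m\,(y_mp_mU_{m-1}q_m)^\omega,$$
$$V_m=(p_mU_{m-1}q_mx_m)^\omega\, p_mV_{m-1}q_m\,(y_mp_mU_{m-1}q_m)^\omega.$$

The class $\mathbf W_m$ consists of the finite semigroups in which $U_m=V_m$ holds for all values of the variables.

## 3 The Alternation Hierarchy with Successor

This section proves the following theorem.

**Theorem 1 (Kufleitner and Lauser [7])** *For $m\geq2$ and $L\subseteq A^+$, these conditions are equivalent:*

1) *$L$ is definable in $\mathrm{FO}^2_m[<,\mathrm{suc}]$.*
2) *$L$ is definable in $\mathrm{TL}_m[\mathsf{X},\mathsf{F},\mathsf{Y},\mathsf{P}]$.*
3) *$\mathrm{Synt}(L)\in\mathbf W_m$.*

The syntactic semigroup of a regular language is computable, and the identity can be tested in it.

**Corollary 1** *For $m\geq2$, definability of a regular language in $\mathrm{FO}^2_m[<,\mathrm{suc}]$ is decidable.* □

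Subsection 3.1 leads from (3) to (2), and Subsection 3.2 leads back. Subsection 3.3 adds first-order logic and assembles the proof.

### 3.1 From Algebra to Temporal Logic

The first lemma says that, after an idempotent, staying in a given $\mathcal R$-class does not depend on the current element of that class.

**Lemma 1** *Let $S\in\mathbf W_m$ with $m\geq1$, let $e\in S$ be idempotent, and let $z\in S^1$. If $p,p'\in Se$ and $p'\mathrel{\mathcal R}p\mathrel{\mathcal R}pz$, then $p'\mathrel{\mathcal R}p'z$. The mirror statement holds for $\mathcal L$.*

*Proof:* Let $c,d\in eSe$ and $g=(dc)^\omega$. Assign $d$ to $y_1$, $c$ to $t$, and $e$ to all other variables. Then every $U_i$ evaluates to $g$, while $V_1$ evaluates to $cg$ and every later $V_i$ to $gcg$. Hence

$$(dc)^\omega c\,(dc)^\omega=(dc)^\omega .$$

Multiplying by $c$ on the left and by $d(cd)^{\omega-1}$ on the right gives the mirror equation $(cd)^\omega c\,(cd)^\omega=(cd)^\omega$. So it is enough to treat $\mathcal R$.

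Write $p=p'x$ and $p'=pzy$ with $x,y\in S^1$, and take $d=exe$ and $c=ezye$. Then $p'=p'dc$, and therefore $p'=p'g=p'gcg=p'cg\in p'zS$. □

Fix a homomorphism $h:A^+\to S$ with $S\in\mathbf W_m$. Let it send the empty word to $1\in S^1$, and put $K=|S|$. A position $i$ of $u$ is an *$\mathcal R$-descent* if $i=1$ or if $h(u[1;i])$ and $h(u[1;i-1])$ are not $\mathcal R$-equivalent. An $\mathcal R$-class is never re-entered, so a word has at most $K$ such positions. The *$\mathcal L$-descents* are defined symmetrically, using suffixes.

**Lemma 2** *There is a finite set $\Pi$ of positive formulae such that every $\mathcal R$-descent $i$ of every word $u$ is the first position satisfying some $\pi\in\Pi$. Moreover, $\pi$ is witnessed at $i$ by the set of positions within distance $K$ of an $\mathcal R$-descent of $u$. The mirror statements hold for $\mathcal L$-descents.*

*Proof:* For $i=1$ take $\pi=\top$. Otherwise let $j$ be the preceding $\mathcal R$-descent, with formula $\pi'$. Put $\ell=\min\{i-j,K+1\}$, let $a_1\cdots a_\ell$ be the factor ending at $i$, and take

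$$\pi=a_\ell\wedge\mathsf{Y}\bigl(a_{\ell-1}\wedge\cdots\mathsf{Y}(a_1\wedge\mathsf{Y}\mathsf{P}\pi')\cdots\bigr).$$

By induction, the stated set witnesses $\pi$ at $i$. The recursion has at most $K$ steps, so only finitely many formulae arise.

Suppose that $\pi$ holds at some $i'<i$. Then $i'-\ell\geq j$, which forces $\ell=K+1$. Write $h(a_1\cdots a_K)=\alpha e\beta$ with $e$ idempotent, and put

$$p=h(u[1;i'-\ell])\,\alpha e,\qquad p'=h(u[1;i-\ell])\,\alpha e,\qquad z=\beta\,h(a_\ell).$$

No $\mathcal R$-descent lies strictly between $j$ and $i$. Hence $p$, $pz$, and $p'$ all belong to the $\mathcal R$-class of $h(u[1;i-1])$. By Lemma 1, so does $p'z=h(u[1;i])$, a contradiction. □

Next we show that, away from descents, a factor matters only through its image in a semigroup one level lower.

**Lemma 3** *If $m\geq2$, then $S$ has a congruence $\approx$ with $S/{\approx}\in\mathbf W_{m-1}$ such that, for all $p,q,s,t\in S$,*

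$$s\approx t,\quad p\mathrel{\mathcal R}ps,\quad q\mathrel{\mathcal L}tq\qquad\text{imply}\qquad psq=ptq .$$

*Proof:* Write $s\to t$ if $s$ and $t$ are the values of $p_mU_{m-1}q_m$ and $p_mV_{m-1}q_m$ under a common assignment. This relation is stable under multiplication on either side, so the equivalence $\approx$ which it generates is a congruence. The terms $U_{m-1}$ and $V_{m-1}$ share their initial and final $\omega$-powers. Taking these as $p_m$ and $q_m$ shows $S/{\approx}\in\mathbf W_{m-1}$.

We claim that $s\to t$ implies $p\mathrel{\mathcal R}ps\Leftrightarrow p\mathrel{\mathcal R}pt$. The term $V_{m-1}$ is $U_{m-1}$ with one occurrence of $U_1$ replaced by $V_1$. Thus

$$s=\alpha\,(ab)^\omega a\,(dc)^\omega\beta,\qquad t=\alpha\,(ab)^\omega c\,(dc)^\omega\beta$$

for some idempotents $e,f$ and some $\alpha\in Se$, $a,c\in eSf$, $b,d\in fSe$, and $\beta\in fS$. Let $R$ be the $\mathcal R$-class of $p$. If $ps$ or $pt$ lies in $R$, then so do all its partial products. Each of $a,b,c,d,\beta$ occurs in both expressions, so Lemma 1 gives

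$$p\alpha\in R,\qquad (R\cap Se)\{a,c\}\subseteq R,\qquad (R\cap Sf)\{b,d,\beta\}\subseteq R.$$

These conditions in turn put both $ps$ and $pt$ into $R$. This proves the claim, and its mirror image follows in the same way.

Under the hypotheses of the lemma, every element $r$ of a chain connecting $s$ to $t$ therefore satisfies $p\mathrel{\mathcal R}pr$ and $q\mathrel{\mathcal L}rq$. So we may assume that $s\to t$, $p=psx$, and $q=ysq$. Here we can take $x,y\in S$, since the value $1$ may be replaced by $s$. The identity $U_m=V_m$ gives

$$psq=p(sx)^\omega s(ys)^\omega q=p(sx)^\omega t(ys)^\omega q=ptq.\qquad\square$$

A set $\Gamma$ of formulae *determines* $h$ if any two words which satisfy the same members of $\Gamma$ have the same image. The next lemma is the hard direction of Knast's theorem [4]. A reader willing to quote that theorem, as [7] does, can skip the proof.

**Lemma 4** *If $S\in\mathbf W_1$, then a finite set of positive formulae determines $h$.*

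*Proof:* Let $n=2K(2K+1)$. Let $\Gamma$ consist of all formulae $O_1(a_1\wedge O_2(a_2\wedge\cdots O_ra_r))$ with $r\leq n$, $a_i\in A$, and $O_i\in\{\mathsf{X},\mathsf{X}\mathsf{F}\}$, together with their mirror images. Suppose that $u$ and $v$ agree on $\Gamma$. Then every set of at most $n$ positions of either word embeds into the other word. If the set contains the first position, then some embedding sends it to the first position. The same is true of the last position.

Let $I$ be the set of positions of $u$ within distance $K$ of an $\mathcal R$-descent. Let $J$ be the set of positions of $v$ within distance $K$ of an $\mathcal L$-descent. Then $|I|+|J|\leq n$. By Lemma 2, an embedding of $I$ into $u$ moves no $\mathcal R$-descent to the left. Since it preserves successors, it moves no element of $I$ to the left. Symmetrically, an embedding of $J$ into $v$ moves nothing to the right.

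Let $\mu$ be the pointwise least embedding of $I$ into $v$, and let $\nu$ be the pointwise greatest embedding of $J$ into $u$. Choose embeddings $\sigma$ of $I\cup\nu(J)$ into $v$ and $\tau$ of $\mu(I)\cup J$ into $u$. For $i\in I$ and $j\in J$ we obtain

$$i\leq\nu(j)\ \Longrightarrow\ \mu(i)\leq\sigma(i)\leq\sigma(\nu(j))\leq j,$$
$$\mu(i)\leq j\ \Longrightarrow\ i\leq\tau(\mu(i))\leq\tau(j)\leq\nu(j).$$

In both lines, a strict hypothesis gives a strict conclusion. Hence the pairs $(i,\mu(i))$ and $(\nu(j),j)$ form a partial bijection which preserves order and labels. It contains $(1,1)$ and $(|u|,|v|)$. Its maximal runs $(i,j),(i+1,j+1),\ldots$ spell words $w_0,\ldots,w_\ell$, and

$$u=w_0s_1w_1\cdots s_\ell w_\ell,\qquad v=w_0t_1w_1\cdots t_\ell w_\ell\qquad(s_k,t_k\in A^*).$$

Each run contains an $\mathcal R$-descent of $u$ or an $\mathcal L$-descent of $v$. Each such descent lies in one run with all positions within distance $K$ of it. So it is followed by at least $K$ positions of its run unless the run is the last one, and preceded by at least $K$ unless the run is the first one. For $1\leq k\leq\ell$ we can therefore write

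$$w_0s_1\cdots w_{k-1}=u'z,\qquad w_kt_{k+1}\cdots w_\ell=z'v'$$

with $u',v'$ nonempty and $|z|=|z'|=K$. Here $zs_kz'$ contains no $\mathcal R$-descent of $u$, and $zt_kz'$ contains no $\mathcal L$-descent of $v$.

Write $h(z)=\alpha e\beta$ and $h(z')=\alpha'f\beta'$ with $e,f$ idempotent, and put

$$p=h(u')\alpha e,\quad s=e\beta h(s_k)\alpha'f,\quad t=e\beta h(t_k)\alpha'f,\quad q=f\beta'h(v').$$

Then $p\mathrel{\mathcal R}ps$ and $q\mathrel{\mathcal L}tq$, so $p=psx$ and $q=ytq$ for some $x,y\in fSe$. The identity $U_1=V_1$ gives

$$psq=p(sx)^\omega s(yt)^\omega q=p(sx)^\omega t(yt)^\omega q=ptq.$$

Thus replacing $t_k$ by $s_k$ for $k=1,\ldots,\ell$, in this order, turns $v$ into $u$ without changing the image. □

We can now carry out the induction.

**Proposition 1** *For $m\geq1$, every homomorphism $h:A^+\to S$ with $S\in\mathbf W_m$ is determined by a finite set of formulae of negation depth less than $m$.*

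*Proof:* By Lemma 4 we may assume $m\geq2$. Take $\Pi$ from Lemma 2 and $\approx$ from Lemma 3. By induction, the homomorphism $A^+\to S/{\approx}$ is determined by a finite set $\Gamma$ of formulae of negation depth less than $m-1$. We add to $\Gamma$ the formulae $\mathsf{X}a$ for $a\in A$. Put

$$\Phi=\{\mathsf{P}\pi,\ \mathsf{Y}\mathsf{P}\pi,\ \mathsf{F}\pi,\ \mathsf{X}\mathsf{F}\pi\mid\pi\in\Pi\}.$$

The *type* of a position is the set of members of $\Phi$ which hold there. From left to right, the first two kinds of formulae can only change from false to true, and the other two only from true to false. Hence the positions of a given type $\tau$ form an interval, the *$\tau$-cell*. The order of two nonempty cells depends only on their types, because any formula on which the types differ decides it.

The $\tau$-cell is defined by $\gamma=\alpha\wedge\neg\beta$, where $\alpha=\bigwedge\tau$ and $\beta=\bigvee(\Phi\setminus\tau)$ are positive. We relativize a formula $\varphi$ to this cell, working from the inside out. For a modality $O$ in the scope of another one, replace $O\psi$ by $O(\gamma\wedge\psi)$. For the outermost modalities, use

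$$\begin{aligned}
\mathsf{F}\psi,\ \mathsf{P}\psi&\ \mapsto\ \mathsf{F}(\gamma\wedge\psi),\\
\mathsf{X}\psi&\ \mapsto\ \mathsf{F}\bigl(\gamma\wedge(\neg\mathsf{Y}\alpha\vee\mathsf{Y}\beta)\wedge\psi\bigr),\\
\mathsf{Y}\psi&\ \mapsto\ \mathsf{F}\bigl(\gamma\wedge(\neg\mathsf{X}\alpha\vee\mathsf{X}\beta)\wedge\psi\bigr).
\end{aligned}$$

The last two guards select the first and the last position of the cell. If the $\tau$-cell of a word is nonempty, then the resulting formula $\varphi^\tau$ says that this cell, read as a word, satisfies $\varphi$. If the cell is empty, then all $(\mathsf{X}a)^\tau$ are false. The negation depth grows by at most one.

We show that the formulae $\varphi^\tau$ with $\varphi\in\Gamma$ and $\tau\subseteq\Phi$ determine $h$. Let $u$ and $v$ agree on them. Then the same types occur in both words, necessarily in the same order. Cutting into cells gives

$$u=s_1\cdots s_\ell,\qquad v=t_1\cdots t_\ell,$$

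where $s_k$ and $t_k$ have the same type and the same first letter, and $h(s_k)\approx h(t_k)$. It suffices to prove, for each $k$, that

$$h(s_1\cdots s_{k-1}\,s_k\,t_{k+1}\cdots t_\ell)=h(s_1\cdots s_{k-1}\,t_k\,t_{k+1}\cdots t_\ell).$$

Suppose that $s_k$ contains an $\mathcal R$-descent of $u$. By Lemma 2, its type contains some $\mathsf{P}\pi$ but not $\mathsf{Y}\mathsf{P}\pi$. No word has two positions of such a type, so $s_k$ and $t_k$ are the same single letter. The same holds if $t_k$ contains an $\mathcal L$-descent of $v$. In the remaining case $1<k<\ell$, and Lemma 3 applies with $p=h(s_1\cdots s_{k-1})$ and $q=h(t_{k+1}\cdots t_\ell)$. □

### 3.2 From Temporal Logic to Algebra

We first describe pairs of words which have the shape of $(U_m,V_m)$.

**Definition 1** *Let $N\geq1$, and call a word long if it has more than $N$ letters. An $(m,N)$-pair is a pair $(pdq,\,pd'q)$ with long margins $p,q$ and with cores $d,d'$ of the following form, where all words are nonempty.*

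- *For $m=1$: $\ d=(esfx)^N\,esf\,(yetf)^N$ and $d'=(esfx)^N\,etf\,(yetf)^N$ with $e,f$ long.*
- *For $m\geq2$: $\ d=(cx)^N\,c\,(yc)^N$ and $d'=(cx)^N\,c'\,(yc)^N$ for an $(m-1,N)$-pair $(c,c')$.*

Adding a common prefix and a common suffix preserves $(m,N)$-pairs. For $m\geq2$, an $(m,N)$-pair is therefore also an $(m-1,N)$-pair with wider margins. Its cores are then those of the central $c$ and $c'$, which we call the *inner cores*.

Witnesses can be moved by the following pigeonhole argument.

**Lemma 5** *Let $w=p\,(cx)^Nc_1c_2\,q$ with $c=c_1c_2$ and $|c_2|=N$. Every set $Z$ of fewer than $N$ positions of $w$ has an embedding into $w$ which fixes the positions in $p$ and $q$, moves nothing to the right, and has no image in the displayed $c_1$.*

*Proof:* One of the $N$ copies of $cx$ is disjoint from $Z$, and one position of the displayed $c_2$ is not in $Z$. Move all elements of $Z$ between these two gaps to the left by $|cx|$. Periodicity preserves the labels, and the two gaps ensure that order and successors are preserved. □

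**Lemma 6** *Let $\psi$ be positive with at most $N-2$ modalities, and let $(u,v)$ be an $(m,N)$-pair.*

1) *$\psi$ has the same truth value at corresponding positions of the margins of $u$ and $v$.*
2) *If $m\geq2$ and $\psi$ has the form $\mathsf{F}\chi$ or $\mathsf{P}\chi$, then $\psi$ has one common truth value at all positions of both inner cores.*

*Proof:* (1) We may assume $m=1$. Let $\psi$ hold at a margin position $i$ of $u$, witnessed by fewer than $N$ positions. Apply Lemma 5 with $c=esf$. The embedding fixes $i$, and its image avoids the central $es$ because $f$ is long. The positions outside this factor embed into $v$ in the obvious way. So $\psi$ holds at the position of $v$ corresponding to $i$. The converse is the mirror argument, applied to the factor $etf(yetf)^N$ of $v$.

(2) By symmetry let $\psi=\mathsf{F}\chi$. Let $i$ and $j$ be the positions of $u$ just before and just after the inner core. Then $i$ lies in the central $c$, beyond its first $N$ positions. Suppose that $\psi$ holds at $i$, and apply the mirror image of Lemma 5 to a witness set of size less than $N$ and the factor $c(yc)^N$. This shows that $\psi$ holds somewhere to the right of the central $c$, and hence at $j$.

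Since $\psi$ can only change from true to false, it is constant from $i$ to $j$ in $u$. By (1) for the $(m-1,N)$-pair, it has that same value just before and just after the inner core of $v$. So it has that value throughout this core. □

**Proposition 2** *Let $\varphi$ have negation depth less than $m$. For all sufficiently large $N$ and every $(m,N)$-pair $(u,v)$, the formula $\varphi$ has the same truth value at corresponding positions of the margins of $u$ and $v$.*

*Proof:* We use induction on $m$, for all alphabets at once. The case $m=1$ is Lemma 6 (1). For $m\geq2$, let $\Phi$ consist of $\mathsf{X}\top$, $\mathsf{Y}\top$, and the positive subformulae of $\varphi$ of the form $\mathsf{F}\chi$ or $\mathsf{P}\chi$. Given a word $w$, obtain $\tilde w$ over $A\times2^\Phi$ by attaching to each position the set of members of $\Phi$ which hold there.

Consider each subformula $\neg\psi$ of $\varphi$ with $\psi$ positive. Push its negation inward, using De Morgan's laws and the equivalences

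$$\neg\mathsf{X}\chi\ \Leftrightarrow\ \neg\mathsf{X}\top\vee\mathsf{X}\neg\chi,\qquad \neg\mathsf{Y}\chi\ \Leftrightarrow\ \neg\mathsf{Y}\top\vee\mathsf{Y}\neg\chi,$$

until it reaches constants, letters, or members of $\Phi$. Replace these negated formulae, and all remaining letters of $A$, by the corresponding disjunctions of letters of $A\times2^\Phi$. The result $\tilde\varphi$ has negation depth less than $m-1$. It holds in $\tilde w$ exactly where $\varphi$ holds in $w$.

Write $(u,v)=(pdq,pd'q)$, where $d,d'$ are the inner cores. For large $N$, Lemma 6 (1) shows that $p$ and $q$ are annotated in the same way in both words. By Lemma 6 (2), and since $\mathsf{X}\top$ and $\mathsf{Y}\top$ hold on the cores, all positions of $d$ and $d'$ receive one and the same set. Thus the letters of the cores are merely renamed, and $(\tilde u,\tilde v)$ is an $(m-1,N)$-pair. The induction hypothesis for $\tilde\varphi$ finishes the proof. □

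### 3.3 First-Order Logic and the End of the Proof

The usual translations [2] respect the levels of the two hierarchies.

**Proposition 3** *For $m\geq2$, the fragments $\mathrm{FO}^2_m[<,\mathrm{suc}]$ and $\mathrm{TL}_m[\mathsf{X},\mathsf{F},\mathsf{Y},\mathsf{P}]$ define the same languages.*

*Proof:* Each modality is one existential quantifier in two-variable logic, so fewer than $m$ nested negations give at most $m$ blocks. An outermost $\mathsf{X}\psi$ becomes $\exists x\,(\psi(x)\wedge\neg\exists y\;y<x)$. Its additional path has $2\leq m$ blocks. An outermost $\mathsf{Y}\psi$ is treated symmetrically.

Conversely, a sentence of $\mathrm{FO}^2_m[<,\mathrm{suc}]$ is equivalent to a Boolean combination of sentences $\exists x\,\varphi(x)$ of the following kind: $\varphi$ is built from atoms and negated atoms by $\wedge$, $\vee$, $\exists$, and $\neg\exists$, with fewer than $m$ nested occurrences of $\neg\exists$. We translate such formulae with at most one free variable by induction on the quantifier depth, spending one negation on each $\neg\exists$. Atoms and negated atoms in one variable are disjunctions of letters.

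It remains to translate $\exists y\,\xi(x,y)$. Distinguish the five cases

$$y<x-1,\qquad y=x-1,\qquad y=x,\qquad y=x+1,\qquad y>x+1.$$

Each case decides those atoms of $\xi$ which involve both variables and lie outside all quantifiers. By distributivity, $\xi$ then becomes a disjunction of formulae $\alpha(x)\wedge\beta(y)$, and induction applies to $\alpha$ and $\beta$. According to the case, such a disjunct contributes the conjunction of $\alpha$ with

$$\mathsf{Y}\mathsf{Y}\mathsf{P}\beta,\qquad\mathsf{Y}\beta,\qquad\beta,\qquad\mathsf{X}\beta,\qquad\text{or}\qquad\mathsf{X}\mathsf{X}\mathsf{F}\beta .$$

This introduces no negation. Finally, $\exists x\,\varphi(x)$ becomes $\mathsf{F}\varphi$. □

*Proof (Theorem 1):* "(1) ⇔ (2)" is Proposition 3.

"(3) ⇒ (2)": Apply Proposition 1 to the syntactic homomorphism. Membership in $L$ depends only on the truth values of the resulting finitely many formulae, so a Boolean combination of them defines $L$.

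"(2) ⇒ (3)": The language $L$ is first-order definable and hence regular [1], so $\mathrm{Synt}(L)$ is finite. Let $N$ be a large multiple of $\omega$. Proposition 2, applied at the first and last positions, shows that $L$ contains either both words of an $(m,N)$-pair or neither. Pairs are preserved by adding contexts, so the two words have the same syntactic image.

Now fix values of the variables in $\mathrm{Synt}(L)$. It suffices to show, by induction on $i$, that the value of $(U_i,V_i)$ is the image of an $(i,N)$-pair. For $i=1$, build the cores from long preimages of $e^\omega,f^\omega$ and arbitrary preimages of $s,t,x_1,y_1$. For $i\geq2$, obtain $(c,c')$ by surrounding the preceding pair with preimages of $p_i$ and $q_i$, and let $x,y$ be preimages of $x_i,y_i$. In both cases the cores evaluate to $U_i$ and $V_i$. As margins, take further copies of the $N$-th powers with which the cores begin and end. These are long and have idempotent images, so they do not change the values. Hence $U_m=V_m$ holds in $\mathrm{Synt}(L)$. □

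## Conclusion

We proved the characterization of $\mathrm{FO}^2_m[<,\mathrm{suc}]$ by two inductions, both based on the monotonicity of $\mathsf{F}$ and $\mathsf{P}$. In one direction, monotonicity lines up the cells of two words. In the other, it makes the innermost subformulae constant on the cores of the identity.

Propositions 1 and 2 also hold for $m=1$, so conditions (2) and (3) of Theorem 1 are equivalent at that level as well. The hypothesis $m\geq2$ is needed only to express the first and last positions in first-order logic. Decidability of $\mathrm{FO}^2_1[<,\mathrm{suc}]$, where these positions cannot be named, is shown in [6].
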